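\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The optimal uniqueness threshold]{The optimal uniqueness threshold for topological solutions of a skew-symmetric Chern--Simons system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
\Delta u_i+\frac1{\e^2}e^{u_j}(1-e^{u_i})=4\pi\sum_{k=1}^{N_i}\delta_{p_{k,i}},\qquad \{i,j\}=\{1,2\},
\]
on a flat torus or on $\R^2$. Its topological solution is known to be unique when $\e$ lies below an unspecified constant depending on the vortex points. We determine the best such constant in terms of the multiplicities and the least distance $d$ between vortex points. In the plane, and on tori that are large compared with $\e$, the critical value of $d/\e$ is $(8\pi\Lambda/\sqrt3)^{1/2}+O(\sqrt{m_1m_2})$. Here $m_1,m_2$ are the largest multiplicities, $\Lambda$ is an explicit function of the multiplicities, and the implied constant is absolute. For simple vortices at distinct points, $\Lambda=N_1N_2/(N_1+N_2)$. We also show that a single vortex of the second species can destroy uniqueness.
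\end{abstract}
\maketitle

\section{Introduction}

Chern--Simons gauge fields give planar vortices an electric charge as well as a magnetic flux. Kim, Lee, Ko, Lee and Min \cite{KLKLM} introduced a self-dual $[U(1)]^2$ model with two Higgs fields $\phi_1,\phi_2$, in which the gauge fields interact through a mutual Chern--Simons term. In the variables $u_i=\ln|\phi_i|^2$ the self-dual equations become (see \cite{LPY})
\begin{equation}\label{main}
\left\{
\begin{aligned}
\Delta u_1+\frac1{\e^2}e^{u_2}(1-e^{u_1})&=4\pi\sum_{z\in Z}n_1(z)\delta_z,\\
\Delta u_2+\frac1{\e^2}e^{u_1}(1-e^{u_2})&=4\pi\sum_{z\in Z}n_2(z)\delta_z
\end{aligned}\right.\qquad\text{in }\Omega .
\end{equation}
Here $\Omega$ is $\R^2$ or a flat torus $\T$, and $\e>0$ is the coupling parameter. The finite set $Z$ consists of the distinct vortex points, and $(n_1(z),n_2(z))\neq(0,0)$ are the orders of vanishing of $\phi_1,\phi_2$ at $z$. For $S\subset Z$ we write $N_i(S)=\sum_{z\in S}n_i(z)$, and $N_i=N_i(Z)$. When $n_1=n_2$, the maximum principle reduces \eqref{main} to the Chern--Simons--Higgs equation
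\begin{equation}\label{scalar}
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{z\in Z}n(z)\delta_z .
\end{equation}

A solution on $\R^2$ is \emph{topological} if $u_1,u_2\to0$ at infinity. On $\T$ the word usually refers to a family with $u_1,u_2\to0$ a.e.\ as $\e\to0$. We need a notion for fixed $\e$, and call a solution on $\T$ \emph{topological} if
\[
\int_{\T}e^{u_i}\,dx\ge\frac12|\T|,\qquad i=1,2 .
\]
Every family that is topological in the usual sense satisfies this for small $\e$. If $N_2=0$, then $u_2=0$ for a topological solution and $u_1$ solves the Abelian Higgs vortex equation, for which uniqueness always holds \cite{JT}. We therefore assume $N_1,N_2\ge1$.

Topological solutions of \eqref{main} were constructed by Lin, Ponce and Yang \cite{LPY} on $\R^2$ and by Lin and Prajapat \cite{LP} on $\T$. Chern, Chen and Lin \cite{CCL} proved uniqueness and non-degeneracy on $\R^2$ when $Z$ is one point. For recent work on bubbling solutions, which are not topological, see \cite{CLZ}. For general $Z$, Huang, Lee and Lin proved the following.

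\medskip\noindent
{\bf Theorem A} \cite{HLL}. {\it Let $\Omega$ be $\T$ or $\R^2$. For each configuration of vortices there is $\e_0>0$ such that \eqref{main} has exactly one topological solution when $\e<\e_0$.}
\medskip

For \eqref{scalar} this is due to Choe \cite{C} and, on $\T$, also to Tarantello \cite{T}. Choe obtained uniqueness in the plane when the vortex points are at least $C(N)\e$ apart, or at most $\e/C(N)$ apart, with an unspecified constant depending on the vortex number. G.~Huang and Lin \cite{HL} extended this to collapsing vortices on $\T$ and raised the question of how $\e_0$ depends on the configuration. The proof of Theorem~A is a compactness argument and gives no value of $\e_0$.

We give an explicit value and show that it is optimal. Put
\begin{equation}\label{Lambda}
m_i=\max_{z\in Z}n_i(z),\qquad \sigma=\sqrt{m_1m_2},\qquad
\Lambda=\max_{\emptyset\ne S\subset Z}\frac{N_1(S)N_2(S)}{\#S}.
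\end{equation}
These numbers depend only on the list of multiplicities. We say that $Z$ is \emph{$d$-separated} if its distinct points are at distance at least $d$. On $\T$ we require this of the preimage of $Z$ in $\R^2$, and we denote by $\ell$ the length of a shortest closed geodesic. In the first three theorems $C_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{torus}
Let $\Omega=\T$ and let $Z$ be $d$-separated. Suppose that
\begin{equation}\label{threshold}
\frac d\e\ \ge\ \Big(\frac{8\pi\Lambda}{\sqrt3}\Big)^{1/2}+C_0\sigma
\end{equation}
and $\ell/\e\ge2\pi\sqrt{(N_1+2)(N_2+2)}$. Then \eqref{main} has exactly one topological solution, and it is the maximal solution.
\end{theorem}

\begin{theorem}\label{plane}
Let $\Omega=\R^2$ and let $Z$ be $d$-separated. If \eqref{threshold} holds, then \eqref{main} has exactly one topological solution.
\end{theorem}

The leading term in \eqref{threshold} cannot be improved for any list of multiplicities.

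\begin{theorem}\label{sharp}
Let $\Omega=\R^2$. Given any list of multiplicities and any $d>0$, the vortex points can be placed on a hexagonal lattice of spacing $d$ so that \eqref{main} has at least two topological solutions whenever
\begin{equation}\label{range}
100\sigma\ \le\ \frac d\e\ \le\ \Big(\frac{8\pi\Lambda}{\sqrt3}\Big)^{1/2}-C_0\sigma .
\end{equation}
\end{theorem}

Fix the multiplicities, and let $\kappa$ be the infimum of the numbers $k>0$ such that uniqueness holds in $\R^2$ for all $k\e$-separated configurations. Theorems \ref{plane} and \ref{sharp} give
\[
\Big|\kappa-\Big(\frac{8\pi\Lambda}{\sqrt3}\Big)^{1/2}\Big|\le(C_0+100)\,\sigma .
\]
For $N_1+N_2$ simple vortices at distinct points this reads
\[
\kappa=\Big(\frac{8\pi}{\sqrt3}\,\frac{N_1N_2}{N_1+N_2}\Big)^{1/2}+O(1).
\]
In general $\Lambda\le\min(m_1N_2,m_2N_1)$. Thus, for bounded multiplicities, the threshold is governed by the less numerous species and stays bounded however many vortices of the other species are present. For \eqref{scalar} with $N$ simple vortices, $\Lambda=N$. We do not identify the $O(\sigma)$ term, and we do not claim that the condition on $\ell$ is optimal.

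The range \eqref{range} is empty when $N_2=1$. Uniqueness can nevertheless fail in that case, in contrast with $N_2=0$ and with the one-vortex case of \eqref{scalar}.

\begin{theorem}\label{one}
Let $\Omega=\R^2$ and $\e>0$. For all but finitely many pairs $(N_1,N_2)$ of positive integers, there is a configuration with these vortex numbers for which \eqref{main} has at least two topological solutions.
\end{theorem}

Both non-uniqueness results also hold on $\T$ when $\ell/\e$ is large in terms of the multiplicities; see the end of Section 4.

We outline the argument, taking $\e=1$. The obstruction to uniqueness is a \emph{bag}: a large region where both Higgs fields almost vanish and which encloses several vortex points. For one vortex of high multiplicity in \eqref{scalar}, this picture is familiar in physics \cite{JLW,BG}. Symmetrizing the two components separately, we show that a bag enclosing $S\subset Z$ has area at most about $4\pi N_1(S)N_2(S)$. This step adapts the methods of Talenti \cite{Ta} and of Chanillo and Kiessling \cite{CK}. On the other hand, a bag has a short boundary, so it contains most of a Voronoi cell around most of its vortex points. Its area is therefore at least about $\frac{\sqrt3}2d^2\,\#S$. The two bounds are incompatible under \eqref{threshold}. Once bags are excluded, uniqueness follows by the classical sweeping method, applied with the scaling of the Liouville equation. The non-degeneracy theorem of \cite{CCL} is not needed. For Theorem \ref{sharp} we build a round bag, in which both area bounds are almost attained.

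Section 2 contains comparison results and the isoperimetric estimate. Theorems \ref{torus} and \ref{plane} are proved in Section 3, and Theorems \ref{sharp} and \ref{one} in Section 4.

\section{Preliminaries}

After a dilation we may take $\e=1$. Throughout, $\{i,j\}=\{1,2\}$, and $C$ denotes absolute constants that do not depend on $C_0$. With $w_i=-u_i$ and $\mu_i=\sum_zn_i(z)\delta_z$, the system is
\begin{equation}\label{weq}
\Delta w_i=f_i(w)-4\pi\mu_i,\qquad f_i(w)=e^{-w_j}(1-e^{-w_i}).
\end{equation}
The function $w_i+2n_i(z)\ln|x-z|$ is smooth near $z$. By the maximum principle, $w_i\ge0$ for all solutions on $\T$ and all topological solutions on $\R^2$. For $w\ge0$, the function $f_i$ takes values in $[0,1]$, is nonincreasing in $w_j$, and is nondecreasing and $1$-Lipschitz in $w_i$. Also $f_i(w)\ge w_i/4$ when $w_1,w_2\le\frac12$.

We use two standard consequences of the maximum principle. The second is the non-degeneracy estimate for the obstacle problem \cite{Ca}.

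\begin{lemma}\label{mp}
Let $g$ be continuous on $\overline B(x_0,\rho)$.

{\rm(i)} If $g\ge0$ and $\Delta g\ge g/4$, then $g(x_0)\le4e^{-\rho/3}\max g$.

{\rm(ii)} If $g(x_0)>t$ and $\Delta g\ge\gamma>0$ in $\{g>t\}$, then $\max g\ge t+\gamma\rho^2/4$.
\end{lemma}

\begin{proof}
Let $x_0=0$. For (i), compare $g$ with a multiple of $\psi=\frac12(\cosh\frac{x_1}2+\cosh\frac{x_2}2)$, which satisfies $\Delta\psi=\psi/4$, $\psi(0)=1$ and $\psi\ge\frac14e^{|x|/3}$. For (ii), the function $g-\gamma|x|^2/4$ is subharmonic in $\{g>t\}$ and exceeds $t$ at $0$. Hence it exceeds $t$ somewhere on $\partial B(0,\rho)$.
\end{proof}

Consider pairs $v=(v_1,v_2)\ge0$, continuous off $Z$, such that $v_i-2\sum_zn_i(z)\ln^+(1/|x-z|)$ is bounded above. Such a pair is a \emph{subsolution} if $-\Delta v_i+f_i(v)\le4\pi\mu_i$ in distributions for $i=1,2$, and a \emph{supersolution} if the reverse inequalities hold. The next lemma is the usual monotone scheme, as in \cite{LP}.

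\begin{lemma}\label{monotone}
If $v\le\bar w$ are a subsolution and a supersolution, there is a solution $w$ with $v\le w\le\bar w$. If a supersolution exists, there is a \emph{minimal solution} $w\ge0$, which lies below every supersolution.
\end{lemma}

\begin{proof}
The map $\mathcal T_i(w)=(1-\Delta)^{-1}\big(4\pi\mu_i+w_i-f_i(w)\big)$ preserves order, and $v\le\mathcal Tv$, $\mathcal T\bar w\le\bar w$. Hence $\mathcal T^kv$ increases to a fixed point below $\bar w$. For the second statement take $v=0$.
\end{proof}

In terms of $u$, the minimal solution is the maximal solution of \eqref{main}.

\begin{lemma}\label{barrier}
{\rm(i)} If $Z$ is $d$-separated with $d\ge100\sigma$, there is a supersolution equal to $(\frac12,\frac12)$ outside $\bigcup_zB(z,13\sigma)$, and the minimal solution is topological.

{\rm(ii)} Let $\Omega=\R^2$. If there are a compactly supported subsolution $v$ and a supersolution $\bar w$ with $v\not\le\bar w$, then there are at least two topological solutions.
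\end{lemma}

\begin{proof}
For $\rho>0$ and $k\ge1$ let $A=\{\rho e^{-1/k}<|x|<\rho\}$. Let $g_{\rho,k}$ be the radial function that vanishes for $|x|\ge\rho$ and satisfies $-\Delta g_{\rho,k}=4\pi\delta_0-4\pi\one_A/|A|$. Then
\[
2\ln^+\frac\rho{|x|}-\frac2k\le g_{\rho,k}\le2\ln^+\frac\rho{|x|},\qquad g_{\rho,k}\ge0,\qquad\frac{4\pi}{|A|}\le\frac{5k}{\rho^2}.
\]

(i) Take $\rho=13\sigma$ and $\bar w_i=\frac12+\sum_zn_i(z)g_{\rho,m_j}(x-z)$. The discs $B(z,\rho)$ are disjoint. On the annuli where $\Delta\bar w_i>0$ we have $\bar w_j\le\frac52$, and so
\[
f_i(\bar w)\ge e^{-5/2}(1-e^{-1/2})>\frac1{32}>\frac{5m_1m_2}{\rho^2}\ge\Delta\bar w_i .
\]
Thus $\bar w$ is a supersolution. Let $w\le\bar w$ be the minimal solution. On $\T$, the mean of $e^{-w_i}$ is at least $e^{-1/2}(1-(26\sigma/d)^2)>\frac12$. On $\R^2$, Lemma \ref{mp}(i) shows that $w_i\to0$ at infinity.

(ii) Take $k=N_1+N_2$ and $W_i=\frac12+\sum_zn_i(z)g_{\rho,k}(x-z)$ with $\rho$ large. If $x$ lies in one of the annuli $z+A$, then $|x-z'|\ge\rho e^{-2/k}$ for all $z'\in Z$. Hence $W_1,W_2\le\frac92$ at $x$, while $\Delta W_i\le5k^2/\rho^2$. So $W$ is a supersolution for large $\rho$. The lower bound on $g_{\rho,k}$ gives $W\ge v$ for large $\rho$. There is therefore a solution between $v$ and $W$, and it is topological as in (i). The minimal solution lies below it, so it is topological too. The two differ because the minimal solution lies below $\bar w$.
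\end{proof}

We turn to the isoperimetric estimate. A set of area $s$ in $\Omega$ has perimeter at least $I(s)$, where
\[
I(s)^2=4\pi s\ \text{ on }\R^2,\qquad I(s)^2=\min\{4\pi s,\ 4\ell^2,\ 4\pi(|\T|-s)\}\ \text{ on }\T ;
\]
see \cite{HHM} for the torus. Note that $I^2$ is $4\pi$-Lipschitz.

Let $w$ be a topological solution. Let $0<\delta<1$ and let $D$ be a connected component of $\{\max(w_1,w_2)>\delta\}$; it is bounded. On the torus we also allow $\delta=0$, $D=\T$. Put
\begin{equation}\label{trunc}
\begin{gathered}
v_i=(w_i-\delta)^+\one_D,\qquad a_i=1-e^{-v_i},\\
M_i=\mu_i(D),\qquad \nu_i=\Delta v_i+4\pi\mu_i|_D .
\end{gathered}
\end{equation}
Away from $Z$, the function $v_i$ is continuous, nonnegative, and subharmonic where it is positive. Hence it is subharmonic there, and $\nu_i$ is a nonnegative measure. Since $w_j\le v_j+\delta$ in $D$,
\begin{equation}\label{nu}
\nu_i\ge f_i(w)\one_{\{v_i>0\}}\ge e^{-\delta}a_i(1-a_j),\qquad\nu_i(\Omega)=4\pi M_i .
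\end{equation}
The divergence theorem gives, for a.e.\ $t>0$,
\begin{equation}\label{flux}
\int_{\{v_i=t\}}|\nabla v_i|=4\pi M_i-\nu_i(\{v_i>t\}).
\end{equation}
A star denotes the decreasing rearrangement on $(0,|\Omega|)$.

\begin{lemma}\label{iso}
Let $\Phi=a_1^*a_2^*$ and $s_0=|\{\Phi>\frac12\}|$. Then
\begin{gather}
\int|\Phi-\one_{(0,s_0)}|\,ds\le8\pi e^\delta(M_1+M_2),\label{iso1}\\
I(s_0)^2\le16\pi^2e^\delta(M_1M_2+2M_1+2M_2).\label{iso2}
\end{gather}
\end{lemma}

\begin{proof}
Put $F_i(s)=4\pi M_i-e^{-\delta}\int_0^sa_i^*(1-a_j^*)$ and $A_i(t)=|\{v_i>t\}|$. The Hardy--Littlewood inequality gives $\int_{\{v_i>t\}}a_ia_j\le\int_0^{A_i(t)}a_i^*a_j^*$. By \eqref{nu} and \eqref{flux} it follows that
\[
0\le\int_{\{v_i=t\}}|\nabla v_i|\le F_i(A_i(t)).
\]
Letting $t\to0$ shows that $F_i\ge0$ everywhere. Since
\[
|\Phi-\one_{(0,s_0)}|\le2\Phi(1-\Phi)\le2a_1^*(1-a_2^*)+2a_2^*(1-a_1^*),
\]
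this proves \eqref{iso1}.

The positive level sets of $v_i$ are null, because $\Delta v_i>0$ a.e.\ in $\{v_i>0\}$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality give $I(A_i(t))^2\le-A_i'(t)F_i(A_i(t))$ for a.e.\ $t$. As in \cite{Ta}, integration in $t$ shows that $v_i^*$ is locally Lipschitz and that $-I^2(v_i^*)'\le F_i$ a.e. Now $(a_i^*)'=(1-a_i^*)(v_i^*)'$, so
\[
-I^2\Phi'\le a_2^*(1-a_1^*)F_1+a_1^*(1-a_2^*)F_2=-e^\delta(F_1F_2)' .
\]
The product $I^2\Phi$ vanishes at both ends of $(0,|\Omega|)$. Integrating by parts, we obtain
\[
16\pi^2e^\delta M_1M_2\ge\int(I^2)'\Phi\ge I(s_0)^2-4\pi\int|\Phi-\one_{(0,s_0)}| ,
\]
and \eqref{iso2} follows.
\end{proof}

\begin{lemma}\label{area}
Under the hypotheses of Theorem \ref{torus} or Theorem \ref{plane},
\[
\int_\Omega a_1a_2\,dx\le4\pi e^\delta(M_1M_2+4M_1+4M_2).
\]
\end{lemma}

\begin{proof}
We have $\int a_1a_2\le\int\Phi$. By Lemma \ref{iso} it is enough to show that $I(s_0)^2=4\pi s_0$. This is clear on $\R^2$. On $\T$ we show that $s_0<\ell^2/\pi$. Since $v\le w$, it suffices to do so for $\delta=0$, $v=w$.

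In that case \eqref{iso2} and the hypothesis on $\ell$ give $I(s_0)<2\ell$. So either $s_0<\ell^2/\pi$ or $|\T|-s_0<\ell^2/\pi$. In the second case \eqref{iso1} gives
\[
\int_{\T}e^{-w_1}=\int(1-a_1^*)\le\int(1-\Phi)<\frac{\ell^2}\pi+8\pi(N_1+N_2).
\]
Now $|\T|\ge\frac{\sqrt3}2\ell^2$, so $\ell^2/\pi<\frac38|\T|$. Also $|\T|\ge\frac\pi4d^2\#Z$ and $N_1+N_2\le2\sigma^2\#Z$, so
\[
8\pi(N_1+N_2)\le64(\sigma/d)^2|\T|\le\tfrac18|\T| .
\]
This contradicts the assumption that $w$ is topological.
\end{proof}

Finally we recall a classical packing estimate \cite{FT}.

\begin{lemma}\label{voronoi}
Let $z$ belong to a $d$-separated subset of $\R^2$. The part $V_z$ of its Voronoi cell that lies in $B(z,d/\sqrt3)$ has area at least $\frac{\sqrt3}2d^2$.
\end{lemma}

\begin{proof}
The set $V_z$ is obtained from the disc by removing caps of half-angle $\varphi\le\pi/6$. Their chords do not cross inside the disc, because three $d$-separated points cannot lie on a circle of radius less than $d/\sqrt3$. So the maximal caps are disjoint, and their half-angles sum to at most $\pi$. Each has area $\frac{d^2}3\varphi(1-\frac{\sin2\varphi}{2\varphi})\le\frac{d^2}3\varphi(1-\frac{3\sqrt3}{2\pi})$, and the claim follows.
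\end{proof}

\section{Proof of Theorems \ref{torus} and \ref{plane}}

In this section we assume the hypotheses of one of the two theorems. In particular $d\ge C_0\sigma\ge C_0$ is large and $\Lambda\le d^2$. We set
\[
\delta=1/d,\qquad R=d/20 .
\]
On $\T$, discs are understood in the universal cover. The main step is to exclude bags.

\begin{proposition}\label{local}
Every topological solution satisfies $w_1,w_2\le\delta$ outside $\bigcup_{z\in Z}B(z,R)$.
\end{proposition}

\begin{proof}
By symmetry we may assume $m_2\le m_1$. Let $D$ be a component of $\{\max(w_1,w_2)>\delta\}$, with the notation \eqref{trunc}, and let $K=\#(Z\cap D)$. By \eqref{nu}, $K\ge1$. Moreover
\[
M_i\le m_iK,\qquad M_1M_2\le\Lambda K,\qquad M_1+M_2\le2\sigma^2K .
\]
We must show that $D\subset B(z,R)$ for some $z\in Z$.

\medskip\noindent
\emph{Step 1: a level set with small area and perimeter.}
Write $b=a_1(1-a_2)+a_2(1-a_1)$. Then $a_2(1-a_2)\le b$, and $\int b\le C(M_1+M_2)$ by \eqref{nu}. By \eqref{flux} and the coarea formula, $\int|\nabla a_2|^2\le4\pi M_2$. Therefore
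\[
\int_{\{1/4<a_2<1/2\}}|\nabla a_2|\le C\sqrt{M_2(M_1+M_2)}\le C\sigma K .
\]
We can thus choose a regular value $t\in(\frac14,\frac12)$ of $a_2$ such that $E=\{a_2>t\}$ satisfies
\begin{equation}\label{perE}
\Per(E)\le C\sigma K .
\end{equation}
On $E$ we have $1-a_1a_2\le4a_2(1-a_2)+a_2(1-a_1)\le5b$. Lemma \ref{area} and the bound $(e^\delta-1)\Lambda\le Cd$ now give
\begin{equation}\label{areaE}
|E|\le\int a_1a_2+5\int b\le4\pi\Lambda K+C\sigma dK .
\end{equation}

\medskip\noindent
\emph{Step 2: a criterion for $D$ to be small.}
For $z\in Z\cap D$ let $B_z=B(z,d)$. The relative isoperimetric inequality gives
\begin{equation}\label{rel}
\min\{|E\cap B_z|,\,|B_z\setminus E|\}\le Cd\Per(E;B_z).
\end{equation}
We claim that there is an absolute constant $c_1>0$ such that $D\subset B(z,R)$ whenever
\begin{equation}\label{clean}
|E\cap B_z|\le\tfrac12|B_z|,\qquad\Per(E;B_z)\le c_1d,\qquad\nu_1(B_z)\le c_1d^2 .
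\end{equation}

Assume \eqref{clean}. The radii $r<d$ for which $\partial B(z,r)$ meets $\partial E$ form a set of measure at most $c_1d$. By \eqref{rel}, the radii $r\in(R/8,d)$ for which $\partial B(z,r)\subset E$ form a set of measure at most $Cc_1d$. If $c_1$ is small, there are therefore two circles about $z$ that miss $E$, with radii in $(R/8,R/4)$ and in $(2R,3R)$. Since $v_2$ is subharmonic between them, $a_2\le\frac12$ in the annulus $\mathcal A=\{R/4\le|x-z|\le2R\}$. Consequently
\begin{equation}\label{obst}
\Delta v_1=e^{-w_2}(1-e^{-w_1})\ge\tfrac16\min(\delta+v_1,1)\qquad\text{in }\mathcal A\cap\{v_1>0\}.
\end{equation}

Let $\mathcal A'=\{3R/4\le|x-z|\le5R/4\}$ and $\rho=R/8$. Suppose that $v_1(x_0)>0$ for some $x_0\in\mathcal A'$. Lemma \ref{mp}(ii) with $t=0$ gives $x_1\in\overline B(x_0,\rho)$ with $v_1(x_1)\ge\delta\rho^2/24>1$. The same lemma with $t=1$ gives $x_2\in\overline B(x_1,\rho)$ with $v_1(x_2)\ge\rho^2/24$.

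In $B'=B(x_2,2\rho)\subset\mathcal A$ write $v_1=h-p$, where $p$ is the Green potential of $\nu_1$ and $h\ge v_1\ge0$ is harmonic. Harnack's inequality gives $h\ge\rho^2/72$ in $B(x_2,\rho)$. Also $\int_{B'}p\le\rho^2\nu_1(B')\le c_1\rho^2d^2$. If $c_1$ is small, then $p\le\rho^2/144$, and hence $v_1\ge1$, on at least half of $B(x_2,\rho)$. By \eqref{obst}, $\nu_1(B_z)\ge\pi\rho^2/12$. For small $c_1$ this contradicts \eqref{clean}. Thus $v_1=0$ in $\mathcal A'$.

It follows that $w_1\le\delta$ in $\mathcal A'\cap\{v_2>0\}$, so that $\Delta v_2\ge\delta/6$ there. Since $v_2\le\ln2<\delta\rho^2/24$ in $\mathcal A'$, Lemma \ref{mp}(ii) shows that $v_2=0$ on $\partial B(z,R)$. So this circle does not meet $D$. As $D$ is connected and contains $z$, the claim is proved.

\medskip\noindent
\emph{Step 3: counting.}
Suppose that \eqref{clean} fails for every $z\in Z\cap D$. Then
\[
|B_z\setminus E|\le C\big(d\Per(E;B_z)+\nu_1(B_z)\big)
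\]
for each such $z$. This follows from \eqref{rel} if the first condition in \eqref{clean} fails, and from $|B_z|=\pi d^2$ otherwise. The discs $B_z$ overlap at most nine times, and the cells $V_z\subset B_z$ do not overlap. By Lemma \ref{voronoi}, \eqref{perE} and \eqref{areaE},
\[
\frac{\sqrt3}2d^2K\le|E|+C\big(d\Per(E)+4\pi M_1\big)\le4\pi\Lambda K+C\sigma dK .
\]
Hence $d\le(8\pi\Lambda/\sqrt3)^{1/2}+C\sigma$, which contradicts \eqref{threshold} when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{torus} and \ref{plane}]
By Lemma \ref{barrier}(i), the minimal solution exists and is topological. Let $w$ and $\tilde w$ be any two topological solutions. We show that they agree.

By Proposition \ref{local}, $\Delta w_i\ge w_i/4$ where $\dist(x,Z)>R$. Lemma \ref{mp}(i) and interior estimates give $|\nabla w_i|\le Ce^{-R/6}$ where $\dist(x,Z)\ge2R$. Thus
\begin{equation}\label{grad}
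|x-z|\,|\nabla w_i(x)|\le1\qquad\text{for }2R\le|x-z|\le8R,\ z\in Z,
\end{equation}
and the same holds for $\tilde w$.

Let $q=|w_1-\tilde w_1|+|w_2-\tilde w_2|$. On $[0,\delta]^2$ we have $\partial f_i/\partial w_i\ge e^{-2\delta}$ and $|\partial f_i/\partial w_j|\le\delta$. By Kato's inequality, $\Delta q\ge q/4$ where $\dist(x,Z)>R$. Put
\[
\Theta=\sup\{q(x):\dist(x,Z)\ge4R\}\le2\delta,\qquad t_0=\Theta/12 .
\]
By the maximum principle, $\Theta$ is attained on one of the circles $\partial B(z,4R)$. By Lemma \ref{mp}(i), $q\le4e^{-4R/3}\Theta\le t_0$ on all the circles $\partial B(z,8R)$.

Fix $z\in Z$, take it as the origin, and let $B=B(0,8R)$. For $t\ge0$ set
\[
W^t_i(x)=w_i(e^{-t}x)+2t,\qquad Y_i^t=W_i^t-\tilde w_i .
\]
The logarithmic singularities cancel in $Y^t_i$. So $Y_i^t$ is smooth on $\overline B$, depends continuously on $t$, and tends to $+\infty$ uniformly as $t\to\infty$. Moreover $Y_i^t>0$ on $\partial B$ for $t>t_0$. Indeed, if $t\le1$ then \eqref{grad} gives $W_i^t\ge w_i+t>\tilde w_i$ there, and if $t>1$ then $W_i^t>2>\tilde w_i$.

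Away from the origin,
\[
\Delta W_i^t=e^{-2t}f_i\big(w(e^{-t}x)\big)\le f_i(W^t).
\]
If $t>t_0$ and $Y_1^t,Y_2^t\ge0$ in $B$, the monotonicity properties of $f_i$ give
\[
\Delta Y_i^t\le f_i(W^t)-f_i(\tilde w)\le Y_i^t .
\]
The strong maximum principle then gives $Y_i^t>0$ on $\overline B$. Hence the set of $t>t_0$ for which $Y^t\ge0$ is nonempty, open and closed in $(t_0,\infty)$. We conclude that
\begin{equation}\label{sweep}
\tilde w_i(x)\le w_i(e^{-t_0}x)+2t_0\qquad\text{in }B .
\end{equation}

By \eqref{grad} this gives $\tilde w_i\le w_i+3t_0$ on $\partial B(0,4R)$. Exchanging $w$ and $\tilde w$, we get $q\le6t_0$ on this circle. Since $z$ was arbitrary, $\Theta\le6t_0=\Theta/2$. Thus $\Theta=t_0=0$. Now \eqref{sweep} and its counterpart give $w=\tilde w$ in each $B(z,8R)$, and hence everywhere.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{one}}

In this section $\Omega=\R^2$ and $B_r=B(0,r)$. We first construct a round bag around vortices that are well distributed, in the sense that they integrate positive harmonic functions almost as a radial measure does.

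\begin{lemma}\label{bag}
Let $0<\eta\le\frac16$ and $\eta^2M_i\ge10^4$ for $i=1,2$. Put $R=2(1-3\eta)\sqrt{M_1M_2}$ and $r=Re^{-\eta}$. Suppose that $0\le\mu_i'\le\mu_i$ are measures supported in $B_r$ with
\begin{equation}\label{bal}
\int h\,d\mu_i'\ge(1-\eta)M_i\,h(0)
\end{equation}
for every positive harmonic function $h$ in $B_r$. Then there is a compactly supported subsolution $v$ with $v_1,v_2>1$ in $B_r$.
\end{lemma}

\begin{proof}
\emph{The wall.} Let $T=\eta R$ and $s_i=\sqrt{M_i/M_j}$. Then $s_1s_2=1$, $s_iR=2(1-3\eta)M_i$ and $s_iT\ge\eta M_i$. For $\lambda>0$ solve
\[
V_i''=f_i(V),\qquad V(0)=0,\qquad V'(0)=(\lambda,\eta/\lambda)
\]
on $[0,T]$. The functions $V_i$ are increasing and convex, and differentiation shows that
\begin{equation}\label{first}
V_1'V_2'=\eta+(1-e^{-V_1})(1-e^{-V_2})\le1+\eta .
\end{equation}
The ratio $V_1'(T)/V_2'(T)$ is continuous in $\lambda$. It lies between $\eta^2/((1+\eta)\lambda^{2})$ in the sense that its reciprocal is at least this number, and it is itself at least $\lambda^2/(1+\eta)$. So it takes every positive value, and we choose $\lambda$ to make it $s_1/s_2$. Then $V_i'\le(1+\eta)s_i$ on $[0,T]$. In particular
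\begin{equation}\label{slope}
RV_i'(T)\le2(1-2\eta)M_i .
\end{equation}
By \eqref{first}, $V_i'\ge\frac12s_iV_1'V_2'\ge\frac12s_i\eta$, so $V_i(T/2)\ge\eta^2M_i/4\ge1$. Hence $V_1'V_2'\ge\frac13$ on $[T/2,T]$, and $V_i(T)\ge s_iT/12\ge\eta M_i/12$.

\emph{The subsolution.} Let $P_i$ be the Green potential of $4\pi\mu_i'$ in $B_r$, and let $b_i=\eta M_i/(6R^2)$. Define
\[
v_i(x)=\begin{cases}
V_i(T)-\frac14b_i(r^2-|x|^2)+P_i(x),&|x|\le r,\\
V_i\big(R\ln(R/|x|)\big),&r\le|x|\le R,\\
0,&|x|\ge R .
\end{cases}
\]
In the annulus, $\Delta v_i=(R/|x|)^2f_i(v)\ge f_i(v)$. In $B_r$ we have $v_i\ge\eta M_i/24>1$. With $y=\eta M_j\ge10^4/\eta$ we obtain there
\[
f_i(v)\le e^{-y/24}\le\frac{6\cdot24^3}{y^3}\le\frac{\eta^2}{24y}\le b_i=\Delta v_i+4\pi\mu_i' .
\]

It remains to check that the radial derivative jumps upwards across the two circles. This is clear at $|x|=R$. At $|x|=r$, the outer derivative is at least $-2(1-2\eta)M_i/r$ by \eqref{slope}. Applying \eqref{bal} to the Poisson kernel shows that the inner derivative is at most
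\[
\frac{b_ir}2-\frac{2(1-\eta)M_i}r\le-\frac{2(1-2\eta)M_i}r .\qedhere
\]
\end{proof}

Next we arrange arbitrary multiplicities on the lattice so that \eqref{bal} holds. Let $z_1=0,z_2,\dots$ be the points of the hexagonal lattice of spacing $1$, in order of nondecreasing modulus, and put $\rho_k=(\sqrt3k/2\pi)^{1/2}$. The Voronoi cell $H_l$ of $z_l$ has area $\sqrt3/2$ and circumradius $1/\sqrt3$. Comparison of areas gives $\big||z_k|-\rho_k\big|\le1$. It also shows that, up to a null set, $H_1\cup\dots\cup H_k$ lies between the discs of radii $(\rho_k-2)^+$ and $\rho_k+2$.

We measure vectors $\xi\in\R^2$ in the maximum norm $\|\xi\|$. We use the Steinitz lemma \cite{GS}: a finite family of vectors in a normed plane, with sum zero and norms at most $\beta$, can be ordered so that all partial sums have norm at most $2\beta$.

\begin{lemma}\label{place}
Let $\xi_1,\dots,\xi_K\in[0,\tau^2]^2$ have sum $(1,1)$, and let $r_0=\rho_K+10$. The vectors can be renumbered so that
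\[
\Big\|\sum_{l=1}^K\xi_l\,\big(h(z_l)-1\big)\Big\|\le C\tau
\]
for every positive harmonic function $h$ in $B_{r_0}$ with $h(0)=1$.
\end{lemma}

\begin{proof}
Let $q_l=r_0-|z_l|\ge9$. By Harnack's inequality, $h$ is comparable to $h(z_l)$ on $B(z_l,2)$, and $|\nabla^ph|\le Ch(z_l)q_l^{-p}$ there for $p=1,2$. With the mean value property this gives, for $p=0,1,2$ and $0\le\alpha\le\alpha'\le\rho_K+2$,
\begin{equation}\label{sum}
\sum_{l\le K,\ \alpha\le|z_l|\le\alpha'}h(z_l)q_l^{-p}\le C\int_{(\alpha-1)^+}^{\alpha'+1}\frac{s\,ds}{(r_0-s)^p}.
\end{equation}
Since $H_l$ is centrally symmetric, $h(z_l)$ differs from the mean of $h$ over $H_l$ by at most $Ch(z_l)q_l^{-2}$. The integral of $h$ over $H_1\cup\dots\cup H_k$ is $\pi\rho_k^2+O(\sqrt k)$. Hence \eqref{sum} with $p=2$ yields
\begin{equation}\label{disc}
\Big|\sum_{l\le k}\big(h(z_l)-1\big)\Big|\le C\sqrt k\qquad(k\le K).
\end{equation}

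\emph{One block.} Suppose that $0\le k<k'\le K$ and $k'-k\le3(K-k')$. We claim that any $k'-k$ vectors $\zeta_l$ of norm at most $\beta$ can be assigned to the sites $z_l$, $k<l\le k'$, independently of $h$, so that
\begin{equation}\label{block}
\Big\|\sum_{k<l\le k'}\zeta_l\big(h(z_l)-1\big)\Big\|\le C\beta\sqrt{k'} .
\end{equation}
By \eqref{disc} we may subtract the mean and assume that the vectors have sum zero.

Treating the cases $k'\le K/4$ and $k'>K/4$ separately, one finds $\rho_{k'}-\rho_k\le12(\rho_K-\rho_{k'})$. So \eqref{sum} with $p=1$ gives $\sum_{k<l\le k'}h(z_l)/q_l\le C\sqrt{k'}$. List the sites of the block row by row, from left to right, and split the list into maximal runs of adjacent sites. A site at the end of a run has modulus within $2$ of $\rho_k$ or $\rho_{k'}$. By \eqref{sum} with $p=0$, the sum of $h$ over such sites is at most $C\sqrt{k'}$. These two bounds show that the total variation of $h$ along the list is at most $C\sqrt{k'}$. Assign the vectors along the list in a Steinitz order. Summation by parts gives \eqref{block}.

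\emph{The inner half.} Sort the $\xi_l$ by decreasing norm, so that $\|\xi_l\|\le\min(\tau^2,2/l)$. Let $K'=\lfloor K/2\rfloor$. Apply \eqref{block} to the blocks $2^{n-1}<l\le\min(2^n,K')$, $n\ge0$. Their total contribution is at most
\[
C\sum_{n\ge0}2^{n/2}\min(\tau^2,2^{2-n})\le C\tau .
\]

\emph{The outer half.} The remaining family $X_0$ has $k_0=K-K'$ members and lies in a square of side $4/K$. By repeatedly dividing the square into four, choose families $X_0\supset X_1\supset\dots\supset X_m$ such that $X_n$ lies in a square of side $2^{2-n}/K$ and has $k_n=\lceil k_{n-1}/4\rceil$ members. Stop when $X_m$ consists of one vector $\xi^*$.

Assign $\xi^*$ to $z_K$, and assign $X_n\setminus X_{n+1}$ to the block $K-k_n<l\le K-k_{n+1}$. This block is admissible because $k_n-k_{n+1}\le3k_{n+1}$. Apply \eqref{block} to the vectors $\xi-\xi^*$ in each block, and \eqref{disc} to the constant vector $\xi^*$. The outer half then contributes at most
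\[
C\sqrt K\sum_{n\ge0}\frac{2^{-n}}K\le\frac C{\sqrt K}\le C\tau ,
\]
since $K\tau^2\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose a sublist $S$ attaining the maximum in \eqref{Lambda}. Put $K=\#S$, $M_i=N_i(S)$ and $\tau^2=\max(m_1/M_1,m_2/M_2)$. Since $M_i\le m_iK$ and $\Lambda=M_1M_2/K$,
\[
K\tau^2\ge1,\qquad\tau^2M_i\ge1,\qquad\tau\sqrt\Lambda\le\sigma .
\]
Number $S$ by applying Lemma \ref{place} to the vectors $(n_1/M_1,n_2/M_2)$, and put its members at $dz_1,\dots,dz_K$. Put the other vortex points at any unused lattice sites. This placement does not depend on $\e$, so we may again normalize $\e=1$.

Let $A\ge100$ be at least the constant in Lemma \ref{place}, and let $\eta=A\tau$. Write
\[
L=\Big(\frac{8\pi\Lambda}{\sqrt3}\Big)^{1/2}=\frac{2\sqrt{M_1M_2}}{\rho_K}\le4\sqrt\Lambda .
\]
By \eqref{range}, $0<d\le L(1-C_0\tau/4)$. If $C_0\ge24A$, it follows that $\eta\le\frac16$. Also $\eta^2M_i\ge10^4$. Since $\rho_K+10\le(1+20\tau)\rho_K$, we have
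\[
d(\rho_K+10)\le2\sqrt{M_1M_2}\,(1-C_0\tau/4)(1+20\tau)\le2\sqrt{M_1M_2}\,(1-4\eta)\le r ,
\]
with $r$ as in Lemma \ref{bag}. By Lemma \ref{place}, the parts $\mu_i'$ of $\mu_i$ carried by $S$ satisfy \eqref{bal}.

Lemma \ref{bag} now gives a compactly supported subsolution with $v_1>1$ in $B_r\supset B_{10d}$. Lemma \ref{barrier}(i) gives a supersolution with $\bar w_1=\frac12$ outside the disjoint discs $B(z,13\sigma)$, which do not cover $B_{10d}$. Thus $v\not\le\bar w$, and Lemma \ref{barrier}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take $\e=1$ and identify $\R^2$ with $\mathbb C$. Let $m$ be a large absolute integer. By symmetry it suffices to treat $N_1\ge4m$, $N_2\ge1$. Put a simple vortex of the second species at $0$. Put a vortex of the first species, of multiplicity $m$, at each of the four points $\pm3\sqrt m$, $\pm3\mathrm i\sqrt m$. Let any remaining vortices be simple, and far from these points and from each other.

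\emph{A supersolution.} Let $\gamma_1=0.9$ and $\gamma_2=e^{-3}(1-e^{-1/20})$. Around each vortex $z$ of species $i$ draw the disc $U_z$ of area $4\pi n_i(z)/\gamma_i$. These discs are disjoint for large $m$, since $2/\sqrt{0.9}<3/\sqrt2$. Let $\Gamma_z\ge0$ be the function, radial about $z$ and vanishing outside $U_z$, with $-\Delta\Gamma_z=4\pi n_i(z)\delta_z-\gamma_i\one_{U_z}$. Set
\[
\bar w_1=3+\sum_{n_1(z)>0}\Gamma_z,\qquad\bar w_2=\frac1{20}+\sum_{n_2(z)>0}\Gamma_z .
\]
Since $e^{-1/20}(1-e^{-3})>0.9$, we have $f_i(\bar w)\ge\gamma_i$ on the discs of species $i$. So $\bar w$ is a supersolution, and $\bar w_1(0)=3$.

\emph{A subsolution.} Let $R=\sqrt{18m}$, $X=(x/R)^4$ and $y=|X|$. The Green potential in $B_R$ of $4\pi m$ times the four Dirac masses is
\[
P=2m\ln\Big|\frac{1-X/4}{X-1/4}\Big|\ge2m\Big(1-\frac{y+1/4}{1+y/4}\Big)\ge\frac65m(1-y).
\]
The function $Q=\frac98m(1-y)$ satisfies $-\Delta Q=|x|^2/R^2$. Let $R'=0.99R$ and $b=1/(10R^2)$. Define
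\[
v_1=\Big(P-\frac{21}{20}Q\Big)\one_{B_R},\qquad v_2=\Big(2\ln\frac{R'}{|x|}-\frac b4(R'^2-|x|^2)\Big)\one_{B_{R'}} .
\]
Then $v_1\ge m(1-y)/60$ in $B_R$, and $v_2\ge0$. In $B_R$,
\[
f_1(v)\le e^{-v_2}\le e^{1/40}\frac{|x|^2}{R'^2}\le\frac{21}{20}\frac{|x|^2}{R^2}.
\]
In $B_{R'}$, for large $m$,
\[
f_2(v)\le e^{-v_1}\le e^{-m(1-0.99^4)/60}\le b .
\]
Each $v_i$ is nonnegative and vanishes on the boundary of its disc, so extension by zero adds a nonnegative measure to its Laplacian. Hence $v$ is a compactly supported subsolution. Since $v_1(0)\ge m/60>3=\bar w_1(0)$, Lemma \ref{barrier}(ii) completes the proof.
\end{proof}

In both proofs all the barriers, including the supersolution $W$ of Lemma \ref{barrier}(ii), can be taken constant outside a disc whose radius is bounded in terms of the multiplicities. They can therefore be transplanted to any flat torus with $\ell/\e$ sufficiently large. Solutions below $W$ are then topological, because $W=(\frac12,\frac12)$ on most of the torus. This gives Theorems \ref{sharp} and \ref{one} on such tori.

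\end{document}
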